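\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cH}{\overline{\mathbb H}{}^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tN}{\widetilde N}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Volume on deformation spaces of nonuniform lattices]{A short proof that volume is constant on deformation spaces of nonuniform hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kim showed that, for a nonuniform lattice $\Gamma$ in $G=\mathrm{SO}_0(n,1)$ with $n\geq4$, all representations in a connected component of $\Hom(\Gamma,G)$ have the same volume. We give a short proof. The variation of the pulled-back volume form has an explicit invariant primitive, and one estimate shows that this primitive dies out in the cusps. The argument needs no Schl\"afli formula, no general position and no distinction between finite and ideal fixed points. A small change gives their constancy theorems in dimensions $2$ and $3$.
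\end{abstract}

\maketitle

\section{Introduction}

Let $G=\mathrm{SO}_0(n,1)$ be the group of orientation-preserving isometries of $\Hn$, and let $\Gamma<G$ be a lattice. Every representation $\rho:\Gamma\to G$ has a \emph{volume} $\Vol(\rho)$. For uniform $\Gamma$ it is the integral over $\Gamma\backslash\Hn$ of the pullback of the volume form by an equivariant map. For nonuniform $\Gamma$ the cusps have to be taken into account. This was done by Dunfield \cite{Du} and Francaviglia \cite{Fr} for $n=3$, and by Bucher--Burger--Iozzi \cite{BBI1} in general by means of bounded cohomology. The various definitions agree \cite{Ki1}.

For uniform lattices the volume is locally constant. Reznikov \cite{Re} obtained this from the rigidity of secondary classes, and Besson--Courtois--Gallot \cite{BCG} from the Schl\"afli formula. For nonuniform lattices the statement fails when $n=2,3$. The remaining dimensions are covered by the following theorem, whose proof we simplify.

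\begin{theorem}[Kim--Kim \cite{KK}]\label{thm:main}
Suppose that $\Gamma<G$ is a nonuniform lattice and $n\geq4$. Then $\Vol$ is locally constant on $\Hom(\Gamma,G)$ and takes finitely many values. In particular, it is constant on every connected component and along every continuous path.
\end{theorem}

By the volume rigidity theorem \cite{BBI1}, for $n\geq3$ a representation with the same volume as the inclusion $\Gamma\hookrightarrow G$ is conjugate to it by an isometry. As observed in \cite{KK}, this gives the following.

\begin{corollary}
For $n\geq4$, every representation in the connected component of the inclusion is conjugate to the inclusion by an isometry.
\end{corollary}

Our method also applies in low dimensions. For $\eta\in\partial\Hn$, let $Q_\eta<G$ be the group generated by the translations and dilations of an upper half-space model with $\eta$ at infinity.

\begin{theorem}\label{thm:low}
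Suppose that $\Gamma<G$ is a nonuniform lattice and $n\geq2$. On the set of representations that map each peripheral subgroup into some $Q_\eta$, the volume is locally constant and takes finitely many values.
\end{theorem}

For $n=3$ this set contains the boundary-parabolic representations, so we recover \cite[Theorem 1.3]{KK}. For $n=2$ the group $Q_\eta$ is the full stabilizer of $\eta$, and we recover a theorem of Burger--Iozzi--Wienhard \cite{BIW}, which is reproved in \cite[Section 9]{KK}.

The proof of Theorem \ref{thm:main} in \cite{KK} puts an equivariant simplicial map in general position, applies the Schl\"afli formula to finite and ideal simplices, and cancels the dihedral angles by a degree argument. It divides a path according to the type of the peripheral fixed points, and uses the differentiability of the volume along the path to join the pieces. For even $n$, the theorem also follows from the integrality and continuity theorems of \cite{BBI2}; see also \cite{Ki2}. We know of no other proof for odd $n$.

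Our proof has three steps. We write down a $\Gamma$-invariant form $\beta$ whose differential is the variation of the pulled-back volume form. We then check that $\beta=O(s^{(n-3)/2})$ on the cusp cross-section at barycentric distance $s$ from the boundary. By Stokes' theorem, the volume is therefore constant whenever a representation moves together with its peripheral fixed points. Finally, compactness of $\cH$ lets us forget the fixed points. Simplices may degenerate, fixed points may pass between $\Hn$ and $\partial\Hn$, and not even the continuity of $\Vol$ has to be known in advance.

Several ingredients are borrowed. Equivariant simplicial maps that send cusps to fixed points are used in \cite{KK}, following \cite{BCG,Du}. Exactness of the variation underlies Reznikov's proof. Pitsch--Porti \cite{PP} developed a relative version of that proof for $3$-manifolds and $\mathrm{SL}_m(\mathbb C)$, and they explain why peripheral data should be carried along with the representation. Our formula for $\beta$ rests on the classical fact that the flux form of a Killing field on $\Hn$ has a natural primitive. Stokes' theorem with a decaying cusp term is used, for a fixed representation, by Tholozan \cite[Section 3]{Th}. The bound \eqref{eq:lower} is the usual reason why ideal simplices have finite volume; it appears, together with semialgebraic paths, in Li's work on flexible polyhedra \cite[Sections 2 and 3]{Li}.

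\subsection*{Structure of the paper}
Section \ref{sec:pre} fixes notation and states the standard facts we use. Section \ref{sec:map} expresses the volume as an integral, and Section \ref{sec:var} computes its variation. Theorem \ref{thm:main} is proved in Section \ref{sec:general}. Section \ref{sec:low} is needed only for Theorem \ref{thm:low}.

\section{Preliminaries}\label{sec:pre}

\subsection{The hyperboloid model}
Give $V=\R^{n+1}$ the form $\langle v,w\rangle=-v_0w_0+v_1w_1+\dots+v_nw_n$. Consider the convex cone
\[
C=\{v\in V: v_0>0,\ \langle v,v\rangle\leq0\},
\]
and put $|v|=\sqrt{-\langle v,v\rangle}$ for $v\in C$. For $v,w\in C$ we have $\langle v,w\rangle\leq0$, with strict inequality if $|w|>0$. We take $\Hn=\{v\in C:|v|=1\}$, with base point $o=(1,0,\dots,0)$. Its compactification $\cH$ is the set of rays in $C$, which we identify with the closed ball $B=C\cap\{v_0=1\}$. A geodesic simplex consists of the rays through the convex hull of vectors representing its vertices.

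Identify $\Lambda^{n+1}V$ with $\R$ by the determinant, and $\Lambda^2V$ with the Lie algebra of $G$ by
\[
(a\wedge b)v=\langle b,v\rangle a-\langle a,v\rangle b .
\]
Both identifications are $G$-equivariant. Differential forms with values in $\Lambda^*V$ are multiplied by the rule $(\alpha\otimes a)\wedge(\alpha'\otimes a')=(\alpha\wedge\alpha')\otimes(a\wedge a')$. If $\omega$ is the volume form of $\Hn$ and $u$ is a smooth map into $\Hn$, then
\[
n!\,u^*\omega=u\wedge(du)^n .
\]

\subsection{The volume of a representation}\label{sec:def}
We use the definition of \cite{BBI1}, which is also that of \cite[Section 3]{KK}. Let $\Gamma$ be torsion-free. Let $N$ be the compact manifold obtained from $\Gamma\backslash\Hn$ by cutting off the cusps, and let $\tN$ be its universal cover.

The signed volume $\Vol_n$ of geodesic simplices is a bounded $G$-invariant cocycle on $(\cH)^{n+1}$. A $\rho$-equivariant map $f:\tN\to\cH$ thus gives a bounded singular cocycle on $N$,
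\[
c_f(\sigma)=\Vol_n(fx_0,\dots,fx_n),
\]
where the $x_j$ are the vertices of a lift of $\sigma$. Its class in $H^n_b(N)$ is the pullback by $\rho$ of the bounded volume class. This class does not depend on $f$, since $c_{f'}-c_f$ is the coboundary of the bounded cochain $\sum_j(-1)^j\Vol_n(fx_0,\dots,fx_j,f'x_j,\dots,f'x_{n-1})$.

The peripheral subgroups are amenable, so $H^n_b(N,\partial N)\to H^n_b(N)$ is an isomorphism. By definition, $\Vol(\rho)$ is the value on $[N,\partial N]$ of the preimage of $[c_f]$. If $f$ is constant on each component of $\partial\tN$, then $c_f$ vanishes on $\partial N$ and so represents this preimage. In that case
\begin{equation}\label{eq:def}
\Vol(\rho)=c_f(z)\quad\text{for every relative fundamental cycle $z$ of $N$.}
\end{equation}

By naturality, restriction to a subgroup of index $d$ multiplies the volume by $d$. With Selberg's lemma, this rule defines $\Vol$ for lattices with torsion. Restriction is continuous, so it suffices to prove our theorems for a subgroup of finite index. Every cusped hyperbolic manifold of finite volume has a finite cover whose cusp cross-sections are tori \cite[Proposition 3.1]{MRS}. \emph{We assume from now on that $\Gamma$ is torsion-free and that its peripheral subgroups are abelian.}

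\subsection{Semialgebraic sets}\label{sec:sa}
A semialgebraic subset of $\R^m$ has finitely many connected components, and two points of a component are joined in it by a continuous semialgebraic path \cite[Theorem 2.4.5 and Proposition 2.5.13]{BCR}. Such a path is analytic except at finitely many parameters $t_0$, where it has one-sided Puiseux expansions. Substitutions $t=t_0\pm\tau^q$ therefore turn it into a finite concatenation of $C^1$ paths defined on closed intervals.

\section{Construction of an equivariant map}\label{sec:map}

Choose components $S_1,\dots,S_r$ of $\partial\tN$, one over each component of $\partial N$, and let $\Gamma_i$ be the stabilizer of $S_i$.

\begin{definition}
The space of \emph{decorated representations} is
\[
\D=\{(\rho,\eta_1,\dots,\eta_r)\in\Hom(\Gamma,G)\times B^r:\ \rho(\Gamma_i)\eta_i\subset\R\eta_i\text{ for all }i\}.
\]
\end{definition}

The groups $\Gamma$ and $\Gamma_i$ are finitely presented, so $\D$ is a closed semialgebraic subset of $\Hom(\Gamma,G)\times B^r$.

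Fix a triangulation of $N$, subdivide it barycentrically, and lift it to $\tN$. Because of the subdivision, the boundary vertices of any simplex span a face contained in $\partial\tN$. Choose a set $P$ of representatives for the $\Gamma$-orbits of vertices, with those on the boundary lying in $S_1\cup\dots\cup S_r$. Given a point of $\D$, define $F:\tN\to C$ on vertices by
\[
F(\gamma p)=
\begin{cases}
\rho(\gamma)\,o&\text{if }p\in P\setminus\partial\tN,\\
\rho(\gamma)\,\eta_i&\text{if }p\in P\cap S_i,
\end{cases}
\]
and extend it affinely over each simplex. This is well defined because $\Gamma$ acts freely on $\tN$.

The map $F$ is $\rho$-equivariant. It sends $S_i$ into the ray through $\eta_i$, and hence each component of $\partial\tN$ into a single ray. A point outside $\partial\tN$ has positive weight at some interior vertex, so $|F|>0$ there. We obtain an equivariant map, smooth on each simplex,
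\[
u=F/|F|:\ \tN\setminus\partial\tN\longrightarrow\Hn .
\]

\begin{lemma}\label{lem:integral}
We have $\Vol(\rho)=\int_{N\setminus\partial N}u^*\omega$, and the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $f(x)\in\cH$ be the ray through $F(x)$, and let $\Delta$ be an $n$-simplex with ordered vertices $x_0,\dots,x_n$. If the vectors $F(x_j)$ are independent, then $u$ maps the interior of $\Delta$ diffeomorphically onto the interior of the geodesic simplex they span. So $u^*\omega$ has constant sign on $\Delta$, and its integral is $\Vol_n(fx_0,\dots,fx_n)$. If they are dependent, both $u^*\omega$ and this number vanish. Now sum over the simplices of $N$ and use \eqref{eq:def}.
\end{proof}

\section{Variation of the volume}\label{sec:var}

Fix a $C^1$ path $(\rho_t,\eta_1(t),\dots,\eta_r(t))$, $0\leq t\leq1$, in $\D$. The maps $F$ and $u$ now depend on $t$. A dot denotes the derivative in $t$, and $d$ is the differential on a simplex of $\tN$ at fixed $t$.

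Define $X:\tN\to\Lambda^2V$ on vertices by $X(\gamma p)=\dot\rho(\gamma)\rho(\gamma)^{-1}$ for $p\in P$, and extend it affinely. The product rule gives, first at vertices and then everywhere,
\begin{equation}\label{eq:X}
X(\gamma x)=\dot\rho(\gamma)\rho(\gamma)^{-1}+\rho(\gamma)X(x)\rho(\gamma)^{-1}.
\end{equation}
Hence $dX$ is equivariant. So is the map
\[
W=\dot F-XF,
\]
because $\dot F(\gamma x)=\dot\rho(\gamma)F(x)+\rho(\gamma)\dot F(x)$. On each simplex, away from $\partial\tN$, consider the real $(n-1)$-form
\[
\beta=u\wedge\dot u\wedge(du)^{n-1}-d\bigl(X\wedge u\wedge(du)^{n-2}\bigr).
\]

\begin{lemma}\label{lem:primitive}
We have $d\beta=(n-1)!\,\partial_t(u^*\omega)$ and
\begin{equation}\label{eq:beta}
\beta=\frac{F\wedge W\wedge(dF)^{n-1}}{|F|^{n+1}}-\frac{dX\wedge F\wedge(dF)^{n-2}}{|F|^{n-1}} .
\end{equation}
In particular, $\beta$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
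Both $\dot u$ and $du$ take values in $u^\perp$, and $\Lambda^{n+1}u^\perp=0$. The terms in which the first factor $u$ is differentiated therefore vanish, and
\[
n\,d\beta=n\,u\wedge d\dot u\wedge(du)^{n-1}=\partial_t\bigl(u\wedge(du)^n\bigr).
\]
This is the first claim.

Write $X=u\wedge b+X'$ with $b\in u^\perp$ and $X'\in\Lambda^2u^\perp$. Applying both sides to $u$ gives $b=Xu$. Using $\Lambda^{n+1}u^\perp=0$ again, we get $X\wedge(du)^{n-1}=u\wedge Xu\wedge(du)^{n-1}$, and so
\[
\beta=u\wedge(\dot u-Xu)\wedge(du)^{n-1}-dX\wedge u\wedge(du)^{n-2}.
\]
Substitute $u=F/|F|$. The derivatives of $|F|$ drop out because $F\wedge F=0$, which leaves \eqref{eq:beta}. Invariance follows since $F$, $W$ and $dX$ are equivariant.
\end{proof}

Let $h:N\to[0,1]$ be affine on simplices, equal to $0$ at boundary vertices and to $1$ at the other vertices. Then $h^{-1}(0)=\partial N$.

\begin{lemma}\label{lem:estimate}
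Uniformly for $0<s\leq\frac12$ and $0\leq t\leq1$,
\[
\int_{\{h=s\}}\beta=O\bigl(s^{(n-3)/2}\bigr).
\]
\end{lemma}

\begin{proof}
It suffices to treat one $n$-simplex meeting $\{h=s\}$. Let $\Delta$ be a lift of it. Then $\Delta$ is the join of a face $\Delta_0\subset\partial\tN$ and a face $\Delta_1$ disjoint from $\partial\tN$. Parametrize the level set in $\Delta$ by
\[
\Delta_0\times\Delta_1\ni(x,y)\longmapsto(1-s)x+sy .
\]
We estimate the coefficients of forms on the fixed compact polytope $\Delta_0\times\Delta_1$, using any norm on $\Lambda^*V$. There $W$ and $dX$ are bounded, because $W$ and $X$ are affine on $\Delta$ and continuous in $t$. Moreover,
\[
F=(1-s)F(x)+sF(y).
\]

For each $t$, the set $F(\Delta_0)$ lies in one line $\ell$. So $F$, and each of its partial derivatives in $(x,y)$, is a bounded vector of $\ell$ plus $O(s)$. A nonzero exterior product has at most one factor in $\ell$. Hence
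\begin{equation}\label{eq:upper}
F\wedge(dF)^k=O(s^k).
\end{equation}
On the other hand, $-\langle F(x),F(y)\rangle$ is positive because $|F(y)|>0$. By compactness it is at least some $c>0$ for all $x,y,t$. Thus
\begin{equation}\label{eq:lower}
|F|^2\geq-2s(1-s)\langle F(x),F(y)\rangle\geq cs .
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, the two terms of \eqref{eq:beta} are $O(s^{n-1-(n+1)/2})$ and $O(s^{n-2-(n-1)/2})$. Both exponents equal $(n-3)/2$.
\end{proof}

\begin{proposition}\label{prop:path}
If $n\geq4$, then $\Vol(\rho_0)=\Vol(\rho_1)$.
\end{proposition}

\begin{proof}
Apply Stokes' theorem to $\beta$ on the convex polytope $\Delta\cap\{h\geq s\}$, and sum over the $n$-simplices $\Delta$ of $N$. By \eqref{eq:beta}, the pullback of $\beta$ to a face depends only on the restrictions of $F$, $W$ and $X$ to that face. The contributions of faces shared by two simplices therefore cancel, and only the level set $\{h=s\}$ remains. Lemmas \ref{lem:primitive} and \ref{lem:estimate} give
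\[
(n-1)!\int_{\{h\geq s\}}(u_1^*\omega-u_0^*\omega)=\int_0^1\Bigl(\int_{\{h=s\}}\beta\Bigr)dt=O\bigl(s^{(n-3)/2}\bigr).
\]
Let $s\to0$ and apply Lemma \ref{lem:integral}.
\end{proof}

\section{General case}\label{sec:general}

It remains to remove the decorations. Let $\pi:\D\to\Hom(\Gamma,G)$ be the projection.

\begin{lemma}\label{lem:onto}
The map $\pi$ is closed and surjective.
\end{lemma}

\begin{proof}
It is closed because $B^r$ is compact and $\D$ is closed in $\Hom(\Gamma,G)\times B^r$.

For surjectivity, we recall why an abelian subgroup $A<G$ fixes a ray of $C$. Let $E\subset V$ be an $A$-invariant subspace of least dimension among those meeting $C$. Each $g\in A$ acts on the rays of $E\cap C$, which form the compact convex set $E\cap B$. By Brouwer's theorem, $g$ has an eigenvector in $E\cap C$. The corresponding eigenspace of $g|_E$ is $A$-invariant and meets $C$, so it equals $E$. Thus $A$ fixes every ray of $E\cap C$.
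\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:sa} and Proposition \ref{prop:path}, the space $\D$ has finitely many connected components, and $\Vol\circ\pi$ is constant on each. By Lemma \ref{lem:onto}, their images are closed and cover $\Hom(\Gamma,G)$. So $\Vol$ has finitely many nonempty level sets, and each is closed. Each is then also open.
\end{proof}

\begin{remark}
The proof never lifts a given path of representations to $\D$, and a continuous lift need not exist. Suppose that a homomorphism $\phi:\Gamma\to\mathbb Z$ is nonzero on $\Gamma_1$. Let $Y_+$ and $Y_-$ generate unipotent one-parameter subgroups with different fixed points, and put $\rho_t(\gamma)=\exp(t^2\phi(\gamma)Y_\pm)$ for $\pm t\geq0$. This path is $C^1$, but the fixed point of $\rho_t(\Gamma_1)$ jumps at $t=0$.
\end{remark}

\section{The $2$- and $3$-dimensional cases}\label{sec:low}

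Section \ref{sec:var} uses only that $X$ is affine on simplices, is continuous in $t$, and satisfies \eqref{eq:X}. Under the hypothesis of Theorem \ref{thm:low}, a better choice of $X$ gains one power of $s$. For a null vector $\eta\in B$, the group $Q_\eta$ equals $\{g\in G:(g-1)\eta^\perp\subset\R\eta\}$, and its Lie algebra is $\eta\wedge V$.

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $\D_0\subset\D$ be the closed semialgebraic subset on which each $\eta_i$ is null and $\rho(\Gamma_i)\subset Q_{\eta_i}$. The set in the theorem is $\pi(\D_0)$. As in the proof of Theorem \ref{thm:main}, it suffices to show that the endpoints of a $C^1$ path in $\D_0$ have the same volume.

Choose $C^1$ paths $k_i(t)\in\mathrm{SO}(n)$ with $k_i(t)\eta_i(0)=\eta_i(t)$. For $p\in P\cap S_i$ and $\gamma\in\Gamma$, redefine
\[
X(\gamma p)=\dot gg^{-1},\qquad g=\rho_t(\gamma)k_i(t),
\]
and extend affinely as before. Equation \eqref{eq:X} still holds. If $\gamma\in\Gamma_i$, then $k_i^{-1}g$ stays in the fixed group $Q_{\eta_i(0)}$. Writing $\eta=\eta_i(t)$, we conclude that
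\[
X\in\dot k_ik_i^{-1}+\eta\wedge V\quad\text{on }S_i .
\]
So along $S_i$ the form $dX$ takes values in $\eta\wedge V$, and $X\eta\in\dot\eta+\R\eta$. There we also have $F=\lambda\eta$ for a function $\lambda$, whence $W=\dot\lambda\eta+\lambda(\dot\eta-X\eta)\in\R\eta$.

Return to the proof of Lemma \ref{lem:estimate}, choosing the lift so that $\Delta_0\subset S_i$. Now each of $F$, $dF$, $W$ and $dX$ is a bounded term divisible by $\eta$ in $\Lambda^*V$, plus $O(s)$. The numerators in \eqref{eq:beta} have $n+1$ and $n$ such factors, so they are $O(s^n)$ and $O(s^{n-1})$. By \eqref{eq:lower},
\[
\int_{\{h=s\}}\beta=O\bigl(s^{(n-1)/2}\bigr).
\]
This tends to zero for every $n\geq2$, and the proof of Proposition \ref{prop:path} applies.
\end{proof}

\end{document}
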